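\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{Find Subtrees of Specified Weight by the Pigeonhole Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Lo on trees with positive integer vertex weights. The theorem guarantees a subtree of weight between $k-g+1$ and $k$, computable in linear time, when the total weight is not too large and $k$ is close to half of it. We root the tree at a centroid and apply the pigeonhole principle to two lists of prefix sums. A few more lines give hypotheses that are tight for every $g$.
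\end{abstract}

\section{Introduction}\label{sec:intro}

Let $T$ be a tree whose vertices carry positive integer weights $c(v)$, and let the weight of a subtree be the sum of the weights of its vertices. Which intervals must contain the weight of a subtree? Lo gave the following answer, which is the main result of~\cite{Lo2019}.

\begin{theorem}[{\cite[Lemma~1]{Lo2019}}]\label{thm:main}
Suppose that the tree $T$ has $N_1$ vertices and total weight $N_2$, and put $h:=2N_1-N_2$. Let $k$ and $g$ be positive integers with $\max_v c(v)\le k\le N_2$,
\[
g+h>2\qquad\text{and}\qquad 2k-4g-h+3\le N_2\le 2k+g+h-2 .
\]
Then some subtree $S$ of $T$ satisfies $k-g+1\le c(S)\le k$, and such a subtree can be computed in $O(N_1)$ time.
\end{theorem}

As in~\cite{Lo2019}, arithmetic operations have unit cost.

Lo's proof moves a subtree along an Euler tour of $T$, alternately growing and shrinking it, and counts the vertices of weight $1$ in two ways. During the tour one vertex may push the weight above $k$ several times, while another may never be removed. Controlling this takes overload-discharge quadruples, a support subtree, five auxiliary lemmas and a final estimate in three cases. We know of no other proof. Subtree weights were studied further by Lo~\cite{Lo2023} and by Cambie and Groenland~\cite{CG2025}. The former paper, which we know only through the account in the latter, counts the subtree weights in a given range; the latter reconstructs graphs from the weights of their connected subgraphs.

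Our proof uses only subtrees that contain a fixed centroid $r$. If the components of $T-r$ other than the heaviest have small total weight, we combine a part of the heaviest component with a part of the rest, using the pigeonhole principle in an interval. Otherwise we list the components in two opposite orders and use the pigeonhole principle modulo the weight of $T-r$. This selects a prefix of each list, and we take their union or their intersection.

The tools are standard. Centroids go back to Jordan~\cite{Jordan1869}. For $g=1$, Lemma~\ref{lem:box} below is a box-principle lemma found in Lev~\cite[Lemma~1]{Lev2008}. Comparing prefix sums modulo an integer is a classical device, as is the scan of two sorted lists in our algorithm. What we add is the reduction of Theorem~\ref{thm:main} to these counts. The proof, given in Sections~\ref{sec:box} and~\ref{sec:proof}, relies on no outside result. We discuss tightness in Section~\ref{sec:examples} and recall the application to planar graphs in Section~\ref{sec:cycle}.

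\section{Notation}\label{sec:notation}

We write $[a,b]$ for the set of integers $i$ with $a\le i\le b$. For sets $P,Q$ of integers or of residues, $P+Q:=\{p+q: p\in P,\ q\in Q\}$ and $t-Q:=\{t-q:q\in Q\}$. For $X\subseteq V(T)$ we put $c(X):=\sum_{v\in X}c(v)$. A \emph{prefix} of a list of vertices is the set of its first $i$ entries, for some $i\ge0$.

The \emph{branches} at a vertex $r$ are the vertex sets of the components of $T-r$. We call $r$ a \emph{centroid} if each of its branches has weight at most $N_2/2$. To find a centroid in linear time, root $T$ anywhere and, starting at the root, keep moving to a child whose subtree of descendants weighs more than $N_2/2$, until there is none.

Let $T$ be rooted at $r$. A set $X\subseteq V(T-r)$ is \emph{closed} if the parent of each vertex of $X$ lies in $X\cup\{r\}$. In this case $X\cup\{r\}$ induces a subtree. Unions and intersections of closed sets are closed.

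\section{Find Subtrees through a Centroid}\label{sec:main}

Put $m:=N_1+g-2$. Substituting the value of $h$, the three hypotheses of Theorem~\ref{thm:main} that involve $h$ read $2(k-g)\le 2m+1$, $\,2(N_2-k)\le 2m+2-g$ and $N_2<m+N_1$. As all terms are integers and $g\ge1$, they imply
\begin{align}
k-g&\le m, \label{eq:A}\\
N_2-k&\le m, \label{eq:B}\\
N_2&\le m+N_1-1. \label{eq:C}
\end{align}
We use only these inequalities and $\max_v c(v)\le k\le N_2$.

\subsection{Sums of Two Sets}\label{sec:box}

\begin{lemma}\label{lem:box}
Let $P$ and $Q$ be sets of integers with least element $0$ and with greatest elements $x$ and $y$, respectively. Let $g$ be a positive integer and $t\in[0,x+y]$. If
\[
\max\{x,\ y,\ t-g+1,\ x+y-t\}\le |P|+|Q|+g-3,
\]
then $P+Q$ meets $[t-g+1,t]$.
\end{lemma}

\begin{proof}
By symmetry let $x\ge y$. Suppose the conclusion fails, so that $P':=P+[0,g-1]$ and $Q':=t-Q$ are disjoint. The set $Q'$ has an element $z\in[0,x]$, namely $t$ if $t\le x$ and $t-y$ otherwise. As $z\notin P'$, we have $0<z<x$, and the greatest $p\in P$ below $z$ satisfies $p+g-1<z$. So $P'$ contains the pairwise disjoint sets $P$, $[p+1,p+g-1]$ and $[x+1,x+g-1]$, and
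\[
|P'\cup Q'|\ge |P|+|Q|+2g-2 .
\]
But $P'$ extends from $0$ to $x+g-1$, and $Q'$ from $t-y$ to $t$. Hence the greatest and the least element of $P'\cup Q'$ differ by one of $x+g-1$, $\,y$, $\,t$ and $x+y-t+g-1$. Each of these is at most $|P|+|Q|+2g-4$, so $|P'\cup Q'|\le|P|+|Q|+2g-3$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Root $T$ at a centroid $r$, and put $L:=N_2-c(r)$ and $t:=k-c(r)$, so that $0\le t\le L$. It suffices to find a closed set whose weight lies in
\[
I:=[t-g+1,t].
\]
If $t<g$, the empty set will do. We may therefore assume that $I\subseteq[1,L]$. By~\eqref{eq:A} and~\eqref{eq:B},
\begin{equation}\label{eq:t}
t-g+1\le m\qquad\text{and}\qquad L-t\le m .
\end{equation}
Let $B_1,\dots,B_d$ be the branches at $r$, where $B_1$ is a heaviest one. Write each branch as a list in which parents precede their children. When distinct branches are concatenated in any order, every prefix of the resulting list is closed.

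\medskip\noindent
\textbf{Case 1: $L-c(B_1)\le m$.}
Let $P$ and $Q$ be the sets of weights of the prefixes of $B_1$ and of $B_2\cdots B_d$, respectively. The vertex weights are positive, so $|P|+|Q|=N_1+1$, that is, $|P|+|Q|+g-3=m$. We have $y:=L-c(B_1)\le m$. We also have $x:=c(B_1)\le N_2/2\le m$, by~\eqref{eq:C} and $N_1-1\le m$. In view of~\eqref{eq:t}, Lemma~\ref{lem:box} gives a prefix of each list such that the two weights have their sum in $I$. These prefixes are disjoint, so their union is the required closed set.

\medskip\noindent
\textbf{Case 2: $L-c(B_1)>m$.}
By~\eqref{eq:t} and the choice of $B_1$, every branch satisfies
\begin{equation}\label{eq:small}
L-c(B_i)>t-g+1\qquad\text{and}\qquad c(B_i)<t .
\end{equation}
Let $P$ and $Q$ be the sets of weights of the nonempty prefixes of $B_1B_2\cdots B_d$ and of $B_dB_{d-1}\cdots B_1$, respectively. (The order within each branch is the same in both lists.) Regard $P$ and $Q$ as subsets of $\mathbb Z/L\mathbb Z$; each has $N_1-1$ elements. Adding $\{0,1\}$ to a nonempty proper subset of $\mathbb Z/L\mathbb Z$ enlarges it, so $P+[0,g-1]$ has at least $\min\{L,N_1+g-2\}=m$ elements. By~\eqref{eq:C} we have $m+(N_1-1)\ge N_2>L$, so this set meets $t-Q$.

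Thus there are nonempty prefixes $X$ of the first list and $Y$ of the second, and some $s\in I$, with $c(X)+c(Y)\equiv s\pmod L$. Since $0<c(X)+c(Y)\le2L$ and $1\le s\le L$,
\[
c(X\cup Y)+c(X\cap Y)=c(X)+c(Y)\in\{s,\ s+L\}.
\]

\emph{If the sum is $s$, then $c(X\cup Y)\in I$.} This is clear if $X\cap Y=\emptyset$. Otherwise $X$ and $Y$ both meet some branch $B_i$. Then $X$ contains $B_1,\dots,B_{i-1}$ and $Y$ contains $B_{i+1},\dots,B_d$, so by~\eqref{eq:small}
\[
t-g+1<L-c(B_i)\le c(X\cup Y)\le s\le t .
\]

\emph{If the sum is $s+L$, then $c(X\cap Y)\in I$.} This is clear if $X\cup Y=V(T-r)$. Otherwise $X$ and $Y$ both miss a vertex of some branch $B_i$. Then $X$ avoids $B_{i+1},\dots,B_d$ and $Y$ avoids $B_1,\dots,B_{i-1}$, so by~\eqref{eq:small}
\[
t-g+1\le s\le c(X\cap Y)\le c(B_i)<t .
\]
As $X\cup Y$ and $X\cap Y$ are closed, this settles Case~2.

\medskip\noindent
\textbf{Running time.}
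The centroid, the lists and the weights of their prefixes are computed in $O(N_1)$ time, and these weights come in increasing order. It remains to find an entry $p$ of one increasing sequence and an entry $q$ of another with $p+q$ in a given interval. The interval is $I$ in Case~1; in Case~2 we try both $I$ and $I+\{L\}$. Take the least remaining $p$ and the greatest remaining $q$. If $p+q$ is too small, discard $p$; if it is too large, discard $q$; otherwise stop. A discarded entry forms a solution with no remaining entry. Repeating this step therefore finds a solution, if there is one, within $O(N_1)$ steps. The union or intersection of the two prefixes is then formed in $O(N_1)$ time. \qed

\subsection{A Sharper Condition and Some Examples}\label{sec:examples}

The examples in~\cite{Lo2019} show that the three hypotheses involving $h$ are tight when $g=1$. For larger $g$, our proof allows~\eqref{eq:C} to be relaxed to
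\begin{equation}\label{eq:D}
N_2\le 2N_1+3g-5 .
\end{equation}

\begin{proposition}\label{prop:sharp}
The conclusion of Theorem~\ref{thm:main} holds whenever $\max_v c(v)\le k\le N_2$ and \eqref{eq:A}, \eqref{eq:B} and~\eqref{eq:D} are satisfied.
\end{proposition}

\begin{proof}
Inequality~\eqref{eq:C} was used once in each case. In Case~1 it gave $c(B_1)\le m$. If this fails, then $B_1$ itself induces the desired subtree, because
\[
k-g\le m<c(B_1)\le N_2-c(B_1)<N_2-m\le k .
\]

In Case~2 it showed that $P+[0,g-1]$ meets $t-Q$. Each vertex of $T-r$ of weight at least $g$ leaves a gap in $P$ that contains $g-1$ residues of $P+[0,g-1]$. If there are at least three such vertices, then the sizes of the two sets add up to at least $2(N_1-1)+3(g-1)\ge N_2>L$, and they still meet. Otherwise, since $d\ge2$ in Case~2, there are distinct branches $B$ and $B'$ whose union contains all such vertices. Start from $B$ and add the vertices of the branches other than $B$ and $B'$ one at a time, in list order. The weight rises from $c(B)$ to $L-c(B')$ in steps smaller than $g$, so by~\eqref{eq:small} one of these closed sets has its weight in $I$. The additional steps take linear time.
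\end{proof}

For every $g\ge1$, none of \eqref{eq:A}, \eqref{eq:B} and~\eqref{eq:D} can be relaxed. Each tree below violates one of them by exactly $1$, satisfies the other hypotheses of Proposition~\ref{prop:sharp}, and has no subtree with weight in $[k-g+1,k]$.

For~\eqref{eq:A}, take $k:=2g+7$ and the path with weights $1,1,g+3,1,1,g+3,1,1$. For~\eqref{eq:B}, keep $k$ and extend this path by three vertices of weights $g+3,1,1$. In both paths, a subpath with at most one vertex of weight $g+3$ weighs at most $g+7$, and every other subpath weighs at least $2g+8$.

For~\eqref{eq:D}, take $k:=2g+2$ and the star with a center of weight $1$ and three leaves of weight $g+1$. Its subtree weights are $1$, $g+1$, $g+2$, $2g+3$ and $3g+4$.

\section{Cycle Lengths in Planar Graphs}\label{sec:cycle}

Theorem~\ref{thm:main} was motivated by cycle lengths in planar hamiltonian graphs, and our proof and algorithm can replace the original ones in the applications given in~\cite{Lo2019}. We recall one of these. The passage from cycles to subtrees is credited in~\cite{Lo2019} to Mohr.

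\begin{corollary}[Lo~\cite{Lo2019}]
Let $G$ be a simple planar hamiltonian graph with $n$ vertices and minimum degree at least $4$. Then $G$ has a cycle of each length $\ell\in[3,n]$ with $\lfloor n/2\rfloor\le\ell\le\lceil n/2\rceil+3$.
\end{corollary}

\begin{proof}
Embed $G$ in the plane. A Hamilton cycle has at least $n$ chords, so at least $\lceil n/2\rceil$ of them lie on the same side of it. The faces on that side form a tree $T$ in the dual graph, with $N_1\ge\lceil n/2\rceil+1$. Give each face its length minus $2$ as its weight. The faces of a subtree $S$ together form a region bounded by a cycle of length $c(S)+2$; in particular, $N_2=n-2$. Take $g:=1$ and $k:=\ell-2$. Then $1\le k\le N_2$ and $m=N_1-1\ge\lceil n/2\rceil$, which gives \eqref{eq:A}--\eqref{eq:C}. Moreover $c(v)\le N_2-(N_1-1)\le k$ for every $v\in V(T)$, by~\eqref{eq:B}. So $T$ has a subtree of weight $\ell-2$.
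\end{proof}

\begin{thebibliography}{9}

\bibitem{CG2025}
S.~Cambie and C.~Groenland.
\newblock Note on extremal problems about connected subgraph sums.
\newblock arXiv:2507.10114, 2025.

\bibitem{Jordan1869}
C.~Jordan.
\newblock Sur les assemblages de lignes.
\newblock {\em J. Reine Angew. Math.}, 70:185--190, 1869.

\bibitem{Lev2008}
V.~F. Lev.
\newblock Consecutive integers in high-multiplicity sumsets.
\newblock arXiv:0806.4580, 2008.

\bibitem{Lo2019}
O.-H.~S. Lo.
\newblock Find subtrees of specified weight and cycles of specified length in linear time.
\newblock arXiv:1902.06484, 2019.

\bibitem{Lo2023}
O.-H.~S. Lo.
\newblock Distribution of subtree sums, 2023.

\end{thebibliography}

\end{document}
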